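\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\fr g}
\newcommand{\h}{\fr h}
\newcommand{\q}{\fr q}
\newcommand{\p}{\fr p}
\newcommand{\s}{\fr s}
\newcommand{\is}{^{\rm is}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Classification of strongly spherical pairs\\ over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
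\maketitle

\begin{abstract}
Kobayashi and Matsuki classified the real symmetric pairs $(G,H)$ for which a minimal parabolic subgroup of $G\times H$ has an open orbit on $(G\times H)/\diag H$. We obtain the classification over every field of characteristic zero. We then remove the assumption that $H$ is symmetric. This is done completely over local fields, and over any field when $H$ has isotropic image in each simple factor of $G$ of relative rank one. In these results $H$ arises from a symmetric subgroup by shrinking its anisotropic part, apart from one exceptional pair over $p$-adic fields.
\end{abstract}
\noindent{\bf MSC 2020:} primary 20G15; secondary 14M27, 22E46, 22E50.

\section{Introduction and statement of main results}

Let $G$ be a connected reductive group over a field $k$ of characteristic zero, and $P_G$ a minimal parabolic $k$-subgroup. A $G$-variety is called {\it $k$-spherical} if $P_G$ has an open orbit on it \cite{KK}. Let $H\subset G$ be a connected reductive $k$-subgroup, with minimal parabolic $k$-subgroup $P_H$.

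\begin{df}[\cite{KO} for $k=\mathbb R$]
The pair $(G,H)$ satisfies (PP), or is {\it strongly spherical}, if the following equivalent conditions hold.
\begin{enumerate}
\item[(PP1)] $(G\times H)/\diag H$ is $k$-spherical.
\item[(PP2)] $P_H$ has an open orbit on $\Fl(G):=G/P_G$.
\item[(PP3)] $\g=\p_G+\p_H$ for a suitable choice of $P_G$ and $P_H$.
\end{enumerate}
\end{df}

Over $\mathbb R$, this condition characterizes the pairs whose branching laws have finite multiplicities \cite{KO}. Over any local field it makes $P_H(k)\backslash G(k)/P_G(k)$ finite \cite{KZ}.

The condition depends only on $(\g,\h)$. It holds for a direct sum exactly when it holds for each summand, and it is unaffected by restriction of scalars. The centre of $G$ acts trivially on $\Fl(G)$, so we assume that $\g$ is semisimple.

Below, ``simple'' means simple over $k$, and ``rank'' means $k$-rank. A reductive group, or its Lie algebra, is {\it isotropic} if the group contains a nontrivial split torus, and {\it anisotropic} otherwise. Our first result concerns symmetric pairs, where $\h=\g^\sigma$ and $\sigma^2=1$.

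\begin{thm}\label{thm:sym}
Let $k$ be any field of characteristic zero and $(\g,\h)$ a symmetric pair over $k$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $(\g,\h)$ satisfies {\rm(PP)}.
\item[\rm(ii)] $(\g,\h)$ is a direct sum of symmetric pairs of the following kinds, defined over finite extensions of $k$ and regarded as pairs over $k$.
\begin{enumerate}
\item[\rm(A)] {\rm Trivial case:} $\g=\h$.
\item[\rm(B)] {\rm Anisotropic case:} $\h$ is anisotropic.
\item[\rm(C)] {\rm Rank one case:} $\g$ is simple of rank one, and $\h$ contains the Lie algebra of a maximal split torus together with the root spaces of its divisible roots $\pm2\alpha$, if there are any.
\item[\rm(D)] {\rm Levi subalgebras:}
\begin{enumerate}
\item[\rm(D1)] $(\fr{sl}_{n+1}(D),\s(\fr{gl}_n(D)+\fr{gl}_1(D)))$, where $n\ge2$ and $D$ is a central division algebra;
\item[\rm(D2)] $\g$ has Tits index ${}^1\mathsf E_{6,2}^{28}$ and $\h$ is a Levi subalgebra of type $\mathsf D_5$.
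\end{enumerate}
\item[\rm(E)] {\rm Hyperplane case:} $(\fr{su}(V\perp W),\s(\fr u(V)+\fr u(W)))$, where $V,W$ are nondegenerate $\varepsilon$-hermitian spaces over a division algebra $D$ with involution, $V$ is isotropic, and $\dim_DW=1$.
\item[\rm(F)] {\rm Unitary case:} $(\fr{so}(V),\fr u(V))$, where $V$ is a hermitian space of Witt index one over a quadratic field extension $K$, $\dim_KV\ge3$, and $\fr{so}(V)$ refers to the quadratic form $v\mapsto\langle v,v\rangle$.
\item[\rm(G)] {\rm Group case:} $(\g'+\g',\diag\g')$, where $\g'$ is simple with relative root system $\mathsf A_1$.
\end{enumerate}
\end{enumerate}
\end{thm}

For $k=\mathbb R$ this is the theorem of Kobayashi and Matsuki \cite[Theorem 1.3]{KM}. Their families E1--E4 form our (C); F1, F3, H2, H5 give (D); F2, F4, F5, H3, H4 give (E); H1 gives (F); and G2 gives (G). Over other fields there are many pairs with no real counterpart. Every simple Lie algebra of rank one occurs in (C), including forms of $\mathsf E_7$ and $\mathsf E_8$: let $\sigma$ act by $(-1)^j$ on the space of weight $j\alpha$. In (G) one may take $\g'=\fr{sl}_2(D)$ with $D$ of any degree, or $\g'$ of index $\mathsf E_{7,1}^{78}$.

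We turn to arbitrary reductive subgroups. Write $\h\is$ for the ideal of $\h$ generated by the Lie algebras of split tori. It is the sum of the split centre and the isotropic simple ideals.

\begin{df}
Let $(\g,\h')$ satisfy (PP). Choose minimal parabolic subalgebras with $\g=\p_G+\p_{H'}$, and put $\fr m_*=\p_G\cap\p_{H'}$. A reductive subalgebra $\h$ is {\it large} in $\h'$ if
\[
(\h')\is\subset\h\subset\h'\qquad\text{and}\qquad \h+\fr m_*=\h'.
\]
\end{df}

This does not depend on the choices (Lemma \ref{lem:large}). The last equation is a factorization of a reductive Lie algebra, and such factorizations were determined by Onishchik \cite{On}. Over a $p$-adic field we need one more pair.
\begin{enumerate}
\item[(X)] $\g$ is the non-split form of $\fr{sp}_4$ over a finite extension of $k$, and $\h\simeq\fr{sl}_1(D)$, with $D$ the quaternion division algebra, is a principal three-dimensional subalgebra.
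\end{enumerate}

\begin{thm}\label{thm:all}
Let $(\g,\h)$ be a reductive pair over a field $k$ of characteristic zero. Assume that $k$ is a local field, or that
\begin{equation}\label{star}
\text{$\h$ has isotropic image in every simple ideal of $\g$ of rank one.}
\end{equation}
Then $(\g,\h)$ satisfies {\rm(PP)} if and only if $\h$ is large in a subalgebra $\h'$ such that $(\g,\h')$ is a direct sum of pairs {\rm(A)--(G)} and, for $p$-adic $k$, {\rm(X)}. Under \eqref{star} the pair {\rm(X)} does not occur.
\end{thm}

For simple algebras of higher rank, \eqref{star} is vacuous and the answer is as follows.

\begin{cor}\label{cor}
Let $\g$ be simple of rank at least two and $\h\ne\g$ an isotropic reductive subalgebra. Then {\rm(PP)} holds if and only if $(\h')\is\subset\h\subset\h'$ for a pair $(\g,\h')$ in {\rm(D)}, {\rm(E)} or {\rm(F)}, where in addition $\h+[\h',\h']=\h'$ is required in the following cases:
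\begin{enumerate}
\item[\rm1)] {\rm(D)};
\item[\rm2)] {\rm(E)}, if the involution is of the second kind and $\dim_DV$ is the sum of the Witt indices of $V$ and $V\perp W$;
\item[\rm3)] {\rm(F)}, if $\dim_KV=3$.
\end{enumerate}
\end{cor}

\begin{remark}
The earlier classifications concern $\mathbb C$ and $\mathbb R$.
\begin{enumerate}
\item[1)] Complex pairs were treated by Kr\"amer \cite{Kr}, real rank one by Kimelfeld \cite{Ki}, and real symmetric pairs by Kobayashi and Matsuki \cite{KM}.
\item[2)] The strictly indecomposable non-symmetric real pairs were found by Knop, Kr\"otz, Pecher and Schlichtkrull \cite{KKPS}, as part of their classification of real spherical pairs. Frahm \cite[Section 1]{Fr} assembles the resulting list, from which one sees that each such $\h$ lies in a symmetric subalgebra.
\end{enumerate}
Our proofs use neither these lists nor the classification of symmetric pairs. They do use Tits' tables of simple groups \cite{T1}. The pair (X) shows that the last observation in 2) fails over every $p$-adic field.
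\end{remark}

\begin{remark}
One case is left open. Over fields that are not local, we do not classify the non-symmetric anisotropic subgroups of rank one groups that have an open orbit on $\Fl(G)$. This is the only reason for hypothesis \eqref{star}.
\end{remark}

\noindent{\bf Organization of the paper.} Section \ref{sec:strategy} outlines the argument. Theorem \ref{thm:sym} is proved in Sections \ref{sec:lin}--\ref{sec:sym}, and Theorem \ref{thm:all} and Corollary \ref{cor} in Sections \ref{sec:iso}--\ref{sec:end}.

\medskip
\noindent{\bf Notation.} Subgroups, modules and vectors are defined over $k$, while orbits are taken over $\bar k$. A reductive subalgebra is the Lie algebra of a reductive subgroup. The Killing form $B$ of $\g$ is nondegenerate on every such subalgebra, and we put $\q=\h^\perp$. We call $Y\in\g$ {\it split} if $\ad Y$ is diagonalizable with rational eigenvalues. Then $\p(Y)$ and $\fr u(Y)$ denote the sums of its eigenspaces with eigenvalues $\ge0$ and $>0$. We use the structure theory of \cite{BT} freely. In particular, subgroups of anisotropic groups are reductive and anisotropic.

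\section{Strategy of the proof}\label{sec:strategy}

\noindent{\bf Step 1.} {\it Linearization} (Section \ref{sec:lin}). We reduce (PP) to an action of a Levi subgroup of $H$, and show that the positive weights of $\q$ are linearly independent. Both ideas come from \cite[Section 3]{KM}. Compactness is replaced by a theorem of Kempf, as in \cite{KK,KZ}.

\smallskip\noindent{\bf Step 2.} {\it The listed pairs satisfy} (PP) (Section \ref{sec:ex}).

\smallskip\noindent{\bf Step 3.} {\it There are no other symmetric pairs} (Section \ref{sec:sym}). Step 1 determines the relative root system of $\g$ and the action of $\sigma$ on it. Tits' tables then identify the pair.

\smallskip\noindent{\bf Step 4.} {\it Isotropic subgroups} (Section \ref{sec:iso}). We prove that the normalizer of $\h\is$ is a symmetric subalgebra.

\smallskip\noindent{\bf Step 5.} {\it Anisotropic subgroups} (Section \ref{sec:an}). Such a subgroup defines an involution of the spherical building. In rank at least two it comes from an involution of $\g$. Groups of rank one over $p$-adic fields are examined directly.

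\section{Linearization of the open-orbit condition}\label{sec:lin}

\subsection{Preliminaries}

\begin{fact}\label{fact}
\begin{enumerate}
\item[\rm1)] For an anisotropic group acting on an affine variety, the orbit of every $k$-point is closed {\rm\cite{Ke}}.
\item[\rm2)] If a reductive Lie algebra is graded by a cocharacter, the centralizer of the cocharacter has an open orbit on the part of degree one {\rm\cite{Vi}}.
\item[\rm3)] A symmetric subgroup has an open orbit on every flag variety {\rm\cite{Sp}}.
\item[\rm4)] A nonzero vector in the space of a relative root $\alpha$ belongs to an $\fr{sl}_2$-triple with neutral element $\alpha^\vee$ {\rm(}Jacobson--Morozov{\rm)}.
\end{enumerate}
\end{fact}

The next lemma is essentially due to Knop and Zhgoon \cite[Section 3]{KZ}. We include a short proof.

\begin{lemma}\label{lem:open}
Let a connected group $F$ act linearly on $V$ and $V'$. Let $X\subset V\times\mathbb P(V')$ be a smooth, geometrically irreducible, closed $F$-stable subvariety with an open orbit. Then every $x\in X(k)$ with anisotropic stabilizer $F_x$ lies in the open orbit.
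\end{lemma}

\begin{proof}
Since $F_x$ is reductive, $T_xX=\fr fx\oplus N$ for an $F_x$-module $N$. For the same reason there is an $F_x$-equivariant map $\varphi$ from an affine neighbourhood of $x$ to $T_xX$ with $\varphi(x)=0$ and $d\varphi_x={\rm id}$. The map $F\times\varphi^{-1}(N)\to X$ is smooth at $(1,x)$. Hence $\varphi^{-1}(N)$ contains a geometric point $w$ of the open orbit at which $\varphi$ is \'etale. Then
\[
\dim F_x\varphi(w)=\dim F_xw\ge\dim X-\dim F/F_x=\dim N .
\]
So $F_x^\circ$ has an open orbit in $N$. This orbit has a $k$-point, hence is closed, hence contains $0$. Thus $N=0$.
\end{proof}

The following device is familiar from the local structure theorem (cf.\ \cite{KK}).

\begin{lemma}\label{lem:lift}
Let $R\subset L$ be reductive subgroups of $G$. Let $P\subset L$ be parabolic with nilradical $\fr u$, and let $Y$ be a split element in the centre of a Levi subalgebra of $\p$. Suppose that $\fr r\cap\p$ is spanned by an anisotropic subalgebra and elements orthogonal to $Y$. Then $Y+\fr u$ contains an element orthogonal to $\fr r$. It is unique if $\fr r+\p=\fr l$.
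\end{lemma}

\begin{proof}
On $\p$, the form $B(Y,\cdot)$ is a linear combination of differentials of $k$-characters of $P$, namely the determinants of the Levi quotient on the eigenspaces of $\ad Y$. So it vanishes on anisotropic subalgebras of $\p$. Taking orthogonal complements in $\fr l$, we get $Y\in(\fr r\cap\p)^\perp=\fr r^\perp+\fr u$. Finally, $\fr r^\perp\cap\fr u=(\fr r+\p)^\perp$.
\end{proof}

\subsection{Criterion for (PP)}

Let $S$ be a maximal split torus of $H$, and put $L=Z_G(S)$ and $L_H=Z_H(S)$. We write $\g_\nu=\h_\nu\oplus\q_\nu$ for the weight spaces of $S$, and $\Lambda$ for the set of nonzero weights of $\q$. Note that $\Lambda=-\Lambda$. A generic cocharacter of $S$ defines the positive weights, and the corresponding sums $\g_+=\h_+\oplus\q_+$.

\begin{prop}\label{prop:crit}
The pair satisfies {\rm(PP)} if and only if $L_H$ has an open orbit on $\q_+\times\Fl(L)$. The Lie algebra of the stabilizer of a $k$-point of this orbit is a choice of $\fr m_*$.
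\end{prop}

\begin{proof}
Put $U=\exp\g_+$ and $U_H=\exp\h_+$, and let $U^-$ be opposite to $U$. Then $P_H=L_HU_H$ and $P_LU^-$ are minimal parabolic subgroups of $H$ and $G$. The open $LU$-orbit in $G/P_LU^-$ is $U\times\Fl(L)$. The map $U_H\times\q_+\to U$, $(u,x)\mapsto u\exp x$, is $L_H$-equivariant and \'etale at the origin. Since the cocharacter contracts both sides, it is an isomorphism. Dividing by the free action of $U_H$ gives both assertions.
\end{proof}

\subsection{Consequences of the criterion}

We call a pair {\it effective} if $\h$ contains no nonzero ideal of $\g$ and the spaces $\g_\nu$, $\nu\ne0$, generate $\g$. Then $\h$ acts faithfully on $\q$, because the kernel of this action is an ideal of $\g$. In this subsection the pair is effective and satisfies (PP).

\begin{prop}\label{prop:wt}
\begin{enumerate}
\item[\rm1)] $\Lambda=\{\pm e_1,\dots,\pm e_r\}$ for a basis $e_1,\dots,e_r$ of $\s^*$. The roots of $\h$ are among $\pm e_i$, $\pm2e_i$, $\pm e_i\pm e_j$.
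\item[\rm2)] For every parabolic subgroup $P$ of $L$ we have $\h_0+\p=\fr l$, and each $\q_\lambda$, $\lambda\in\Lambda$, is irreducible under $(L_H\cap P)^\circ$.
\item[\rm3)] For any choice of signs, every $k$-point of $\q_{\pm e_1}\oplus\dots\oplus\q_{\pm e_r}$ with all components nonzero lies in an open $L_H$-orbit.
\end{enumerate}
\end{prop}

\begin{proof}
The group $L_H$ acts on $\Fl(L)$ through the anisotropic group $L_H/S$. By Lemma \ref{lem:open} all $k$-points of $\Fl(L)$ lie in the open orbit. Hence $\h_0+\p=\fr l$, and $F=(L_H\cap P)^\circ$ has an open orbit on $\q_+$.

Write $F=SM$ with $M$ anisotropic, and decompose $\q_+$ into irreducible $F$-modules $V_i$, of weights $\lambda_i$. By Fact \ref{fact} 1), each $V_i$ carries a nonconstant homogeneous $M$-invariant polynomial $p_i$. A linear relation among the $\lambda_i$ would give a nonconstant $F$-invariant rational function $\prod p_i^{n_i}$. So the $\lambda_i$ are linearly independent, which proves 2). As $\h$ acts faithfully on $\q$, they span $\s^*$, and the roots of $\h$ are differences of elements of $\Lambda\cup\{0\}$. This proves 1).

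Every choice of signs arises from some cocharacter, and a point as in 3) has anisotropic stabilizer. So Lemma \ref{lem:open} gives 3).
\end{proof}

Suppose that $Y\in\fr l$ is orthogonal to $\s$ and kills $\g_\nu$ for all $\nu\notin\Lambda\cup\{0\}$. Then $0=B(s,Y)=2\sum_ie_i(s)\tr(\ad Y|\g_{e_i})$ for all $s\in\s$, so
\begin{equation}\label{trace}
\tr(\ad Y|\g_\lambda)=0\qquad(\lambda\in\Lambda).
\end{equation}

For a maximal split torus $A\supset S$ of $G$, put $\fr a^-=\fr a\cap\s^\perp$. We call a split element of $\fr a^-$ {\it generic} if it separates the weights of $\fr a^-$ on $\g$.

\begin{prop}\label{prop:Y}
One can choose $A$ so that $\q$ contains a generic element $Y$ of $\fr a^-$. Then $\fr a^-$ kills $\g_\nu$ for $\nu\notin\Lambda\cup\{0\}$, and for each $\lambda\in\Lambda$ one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\fr a^-$ kills $\g_\lambda$.
\item[\rm(b)] $\fr a^-$ has exactly two nonzero weights $\pm\mu$ on $\g_\lambda$, each of multiplicity $\dim\q_\lambda$, and its zero weight space lies in $\h_\lambda$. Moreover $[Y,\h_\lambda]=\q_\lambda$ and $[Y,\q_\lambda]\subset\h_\lambda$.
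\end{enumerate}
\end{prop}

\begin{proof}
Start with any $A$ and any generic $Y$. It defines a minimal parabolic subgroup $P$ of $L$, with nilradical $\fr u$. By Lemma \ref{lem:lift}, $Y+\fr u$ meets $\q$ in exactly one point. This point is conjugate to $Y$ under $\exp\fr u$, so we may assume that it is $Y$. By uniqueness, $F=(L_H\cap P)^\circ$ fixes $Y$.

Put $N=\ad Y$. Since $N\h\subset\q$, the element $Y$ kills $\g_\nu=\h_\nu$ for $\nu\notin\Lambda\cup\{0\}$, and so does $\fr a^-$.

An eigenspace of $N$ in $\g_\lambda$ with nonzero eigenvalue is an $F$-module meeting $\h_\lambda$ trivially. By irreducibility it projects isomorphically onto $\q_\lambda$. As $N\g_\lambda\subset\q_\lambda+N\q_\lambda$, there are at most two such eigenspaces. By \eqref{trace}, either there are none, which is (a), or there are two, with eigenvalues $\pm c$.

In the second case $N\g_\lambda$ has dimension $2\dim\q_\lambda$, which forces $N\h_\lambda=\q_\lambda$. The same holds for $-\lambda$. The kernel of $N$ in $\g_\lambda$ is orthogonal to $N\g_{-\lambda}\supset\q_{-\lambda}$, so it lies in $\h_\lambda$. For $v\in\h_\lambda$, the vector $N^2v-c^2v$ belongs to this kernel. Hence $N\q_\lambda=N^2\h_\lambda\subset\h_\lambda$.
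\end{proof}

\section{The classical and exceptional examples}\label{sec:ex}

\begin{prop}\label{prop:ex}
The pairs {\rm(A)--(G)} and {\rm(X)} satisfy {\rm(PP)}.
\end{prop}

\begin{proof}
We work over the field of definition and apply Proposition \ref{prop:crit}, adding a centre to $G$ where convenient. We also record $\fr m_*$ for later use. Case (A) is clear, and (B) follows from Fact \ref{fact} 3).

\smallskip\noindent{\bf (C), (G).} Here $\Fl(L)$ is a point. Grade $\g$ by $S$, giving the indivisible positive weight degree one. Then $\q_+=\q_1$. The fixed algebra of $(-1)^{\deg}\sigma$ is reductive, with $\h_0$ in degree zero and $\q_1$ in degree one. Apply Fact \ref{fact} 2).

\smallskip\noindent{\bf (D1).} The group $L=L_H=GL_1(D)^{n+1}$ acts on $\q_+=D^n$ by $x_i\mapsto a_ix_ia_0^{-1}$. There is an open orbit, with stabilizer $\diag GL_1(D)$.

\smallskip\noindent{\bf (D2).} The relative root system is $\mathsf A_2$ and $L=L_H$. Order the roots so that the highest one belongs to $\h$. Then $\q_+$ is the part of height one, and Fact \ref{fact} 2) applies. The two simple root spaces carry $L$-semi-invariant quadratic forms with independent characters, so $\fr m_*\subset[\fr l,\fr l]$.

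\smallskip\noindent{\bf (E).} Let $V$ have Witt index $r$ and anisotropic part $V_0$. Up to connected components,
\[
L=GL_1(D)^r\times U(V_0\perp W),\qquad L_H=GL_1(D)^r\times U(V_0)\times U(W).
\]
The factor $GL_1(D)^r$ acts trivially on $\Fl(L)$ and has an open orbit on $\q_+\simeq D^r$. The remaining factor has an open orbit on $\Fl(L)$ by Fact \ref{fact} 3). So (PP) holds.

If $V_0\perp W$ is anisotropic, put $V_{00}=V_0$. Otherwise it has Witt index one, and a point of $\Fl(L)$ is the graph of an anti-isometry $W\to V_0$; let $V_{00}$ be the orthogonal complement of its image in $V_0$. In both cases the stabilizer is $U(W)\times U(V_{00})$, and the complement of $V_{00}$ in $V$ is a sum of copies of the $U(W)$-module $W$.

\smallskip\noindent{\bf (F).} Let $V_0\neq0$ be the anisotropic part of $V$. Then $L=GL_2\times SO(V_0)$, $L_H=K^\times\times U(V_0)$, and $\q\simeq\bigwedge^2_KV$ has $\q_+\simeq V_0$. The torus $K^\times$ has an open orbit on $\Fl(L)=\mathbb P^1$ with stabilizer $S$. The group $S\times U(V_0)$ has an open orbit on $V_0$, and $\fr m_*=\fr u(v^\perp)$ for any nonzero $v\in V_0$, the complement being taken in $V_0$.

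\smallskip\noindent{\bf (X).} The pair is obtained by twisting, by the class of $D$, the embedding $\fr{sl}_2\subset\fr{sp}_4$ given by binary cubics. The twisted algebra $\g$ is not split, since the four-dimensional irreducible representation of $\fr{sl}_1(D)$ is not defined over the ground field. It is isotropic, since anisotropic simple $p$-adic groups are of type $\mathsf A$. So $\Fl(G)$ is the Lagrangian Grassmannian. This is the three-dimensional quadric of binary quartics whose quadratic invariant vanishes. Its point $x^4+xy^3$ has four distinct roots, hence finite stabilizer in $H=P_H$.
\end{proof}

In (X), $\h$ acts irreducibly on $\bar k^4$, so it lies in no proper symmetric subalgebra.

\section{Symmetric pairs with isotropic $H$}\label{sec:sym}

We now prove (i) $\Rightarrow$ (ii) in Theorem \ref{thm:sym}. We may assume that $\g$ has no proper nonzero $\sigma$-stable ideal, that $\h\ne\g$ is isotropic, and that (PP) holds. The pair is then effective, and either $\g$ is simple or we are in the group case.

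Choose $A$ and $Y$ as in Proposition \ref{prop:Y}. Since $\fr a$ is the split centre of $\fr z_{\fr l}(Y)$, it is $\sigma$-stable, and $\sigma=-1$ on $\fr a^-$ by the maximality of $S$. Let $\Phi\subset\s^*\oplus(\fr a^-)^*$ be the root system of $A$, with root spaces $\g^\alpha$. As $\g$ has no anisotropic ideal, it is simple if and only if $\Phi$ is irreducible.

\subsection{The relative root system}

\begin{lemma}\label{lem:roots}
After changing the signs of some $e_i$, all $e_i-e_j$ $(i\ne j)$ are roots of $\h$. If $\h$ has any further root, then all $\pm e_i\pm e_j$ $(i\ne j)$ are roots of $\h$.
\end{lemma}

\begin{proof}
Join $i$ and $j$ if one of $e_i\pm e_j$ is a root of $\h$. Weight spaces belonging to different components of this graph commute, so each component generates a $\sigma$-stable ideal. Hence the graph is connected.

The Weyl group $W_H$ preserves $\Lambda$, so it consists of signed permutations. Thus the reflection in $e_i\mp e_j$ exchanges $e_i$ and $\pm e_j$, and the reflection in $e_i$ or $2e_i$ changes the sign of $e_i$. Adjusting signs along a spanning tree, we find all permutations in $W_H$. Both claims follow.
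\end{proof}

\begin{prop}\label{prop:Phi}
The pair belongs to {\rm(C)}, {\rm(D)} or {\rm(G)}, or else the following hold.
\begin{enumerate}
\item[\rm1)] $\Phi$ is $\mathsf B_n$, $\mathsf C_n$, $\mathsf{BC}_n$ $(n\ge2)$ or $\mathsf D_n$ $(n\ge3)$ in standard coordinates $e_1,\dots,e_n$. Either $r=n$ and $e_i\in\Phi$, or $r=n-1$ and $\sigma e_n=-e_n$.
\item[\rm2)] $\sigma$ is trivial on $\g^{\pm e_i\pm e_j}$ and $\g^{\pm2e_i}$ for $i,j\le r$, $i\neq j$. If $r=n-1$, it is also trivial on $\g^{\pm e_i}$ for $i\le r$.
\item[\rm3)] $\dim\q_{e_1}=m$, where $m:=\dim\g^{e_1-e_2}$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Case 1.} $\fr a^-=0$. If $r=1$, then $\g$ has rank one and $\q_{2e_1}=0$, which is (C).

Let $r\ge2$. If the $e_i-e_j$ are the only roots of $\h$, then $\Phi=\{\pm e_i,\ e_i-e_j\}$ is of type $\mathsf A_r$. The involution is $-1$ on $\g^{\pm e_i}$ and $+1$ on $\g^{e_i-e_j}$, and these spaces generate $\g$. So $\h$ is a Levi subalgebra of relative type $\mathsf A_{r-1}$, and Fact \ref{fact:Tits} 1) below gives (D).

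Otherwise $\Phi$ is $\mathsf B_r$ or $\mathsf{BC}_r$ by Lemma \ref{lem:roots}, and only 3) needs proof. Take $0\ne x\in\q_{e_2}$ and consider
\[
\h_{e_1-e_2}\xrightarrow{\ \ad x\ }\q_{e_1}\xrightarrow{\ \ad x\ }\h_{e_1+e_2}.
\]
The composite is bijective by Fact \ref{fact} 4). In particular the commuting pairs form a proper closed $L_H$-stable subset of $\q_{e_1}\oplus\q_{e_2}$. By Proposition \ref{prop:wt} 3), it has no $k$-point with both components nonzero. So the second map is injective, and 3) follows.

\smallskip\noindent{\bf Case 2.} $\fr a^-\ne0$. By effectiveness, $\fr a^-$ acts faithfully on $\bigoplus_{\lambda\in\Lambda}\g_\lambda$. The transpositions in $W_H$ have representatives in the group generated by the $\exp\h_{e_i-e_j}$, which centralizes $\fr a^-$. Hence (b) of Proposition \ref{prop:Y} holds for all $\lambda\in\Lambda$, with the same $\pm\mu$, and $\dim\fr a^-=1$.

Since $\h_{e_i}\ne0$, the group $W_H$ contains all signed permutations. So the $e_i$ are orthogonal and of equal length. The system $\Phi$ contains all $\pm e_i\pm\mu$ and $\pm e_i\pm e_j$, and its other elements are among $\pm e_i$, $\pm2e_i$ and the multiples of $\mu$.

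We claim that $|\mu|=|e_1|$. If $r\ge2$, this holds because
\[
\langle e_1-e_2,(e_1-\mu)^\vee\rangle=\frac{2|e_1|^2}{|e_1|^2+|\mu|^2}
\]
is an integer. If $r=1$ and the claim fails, the roots $\alpha=e_1+\mu$ and $\sigma\alpha=e_1-\mu$ form an angle of $120^\circ$ or $60^\circ$.

In the first case take $0\ne v\in\g^\alpha$. By Fact \ref{fact} 4), $[v,\sigma v]\ne0$. But this vector lies in $\q_{2e_1}=0$.

In the second case $\Phi=\{\pm e_1\pm\mu,\pm2\mu\}$ is of type $\mathsf A_2$; type $\mathsf G_2$ is excluded because $\Phi$ lies on four lines. The element $t\in\s$ with $e_1(t)=1$ is a fundamental coweight, so it is not conjugate to $-t$ under the Weyl group of $\Phi$, nor therefore under $G(k)$. But $W_H$ contains $-1$. This proves the claim.

Put $e_{r+1}=\mu$. The reflection in $e_1-\mu$ exchanges $e_1$ and $\mu$, so $\Phi$ is $\mathsf B_n$, $\mathsf C_n$, $\mathsf{BC}_n$ or $\mathsf D_n$ with $n=r+1$. Type $\mathsf D_2=\mathsf A_1\times\mathsf A_1$ gives (G). In the other cases 2) and 3) follow from Proposition \ref{prop:Y}.
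\end{proof}

\subsection{Identification of the pair}

We use the following part of the classification of simple groups. The multiplicities and the modules in 2) are read off from the indices.

\begin{fact}[{\cite[Table II]{T1}}]\label{fact:Tits}
Let $\g$ be central simple, with relative root system $\Phi$ of rank $n\ge2$.
\begin{enumerate}
\item[\rm1)] If $\Phi=\mathsf A_n$, then $\g$ is $\fr{sl}_{n+1}(D)$ or has index ${}^1\mathsf E_{6,2}^{28}$.
\item[\rm2)] If $\Phi$ is $\mathsf B_n$, $\mathsf C_n$, $\mathsf{BC}_n$, or $\mathsf D_n$ with $n\ge4$, then $\g=\fr{su}(V)$ for an $\varepsilon$-hermitian space $V$ of Witt index $n$ over a division algebra, or $\g$ has one of the indices
\[
{}^2\mathsf E_{6,2}^{16'},\quad \mathsf E_{7,2}^{31},\quad \mathsf E_{8,2}^{66}\quad(\Phi=\mathsf{BC}_2),\qquad \mathsf E_{7,3}^{28}\quad(\Phi=\mathsf C_3).
\]
In these four cases $\dim\g^{2e_i}=1$, and $m=6,8,12,8$ respectively. The anisotropic kernel has an ideal which is a form of $\fr{so}_m$ and has no nonzero invariants in $\g^{\pm e_i\pm e_j}$ or $\g^{\pm e_i}$.
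\end{enumerate}
\end{fact}

The next proposition completes the proof of Theorem \ref{thm:sym}.

\begin{prop}
A pair with properties {\rm1)--3)} of Proposition \ref{prop:Phi} belongs to {\rm(E)} or {\rm(F)}.
\end{prop}

\begin{proof}
The algebra $\g$ is simple. Since $\sigma$ is trivial on some root space, it is linear over the centroid of $\g$. So we may assume that $\g$ is central simple. We shall use the following observation.
\begin{equation}\label{obs}
\parbox{0.8\textwidth}{If $\sigma$ is trivial on $\g^{\pm\alpha}$, then $\h$ contains every simple ideal of $\fr z_\g(\fr a)$ that acts nontrivially on $\g^\alpha$.}
\end{equation}
Indeed, $[\g^\alpha,\g^{-\alpha}]$ is the orthogonal complement in $\fr z_\g(\fr a)$ of the kernel of the action on $\g^\alpha$.

\smallskip\noindent{\bf Case 1.} {\it The four exceptional indices.} By 2) and \eqref{obs}, $\h$ contains the ideal of type $\fr{so}_m$. The bracket $\g_{e_1}\times\g_{e_1}\to\g^{2e_1}\simeq k$ is an alternating form, invariant under this ideal and under $\sigma$. It is nondegenerate, since a nonzero vector of $\g^{-2e_1}$ maps $\g_{e_1}$ bijectively to $\g_{-e_1}$. Thus $\q_{e_1}$ is a nontrivial symplectic module of dimension $m$. The smallest nontrivial symplectic modules of $\fr{so}_6$, $\fr{so}_8$, $\fr{so}_{12}$ have dimensions $8$, $16$, $24$. So this case does not occur.

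\smallskip\noindent{\bf Case 2.} $\Phi=\mathsf D_3$, {\it so that} $\g=\fr{sl}_4(D)$. By \eqref{obs} for $\alpha=e_1\pm e_2$, all four diagonal copies of $\fr{sl}_1(D)$ lie in $\h$. Hence $\g^{e_1+e_3}$ and $\g^{e_1-e_3}$, which $\sigma$ exchanges, are isomorphic modules over them. These roots are orthogonal, so the two spaces are acted on by disjoint pairs of copies. Therefore $D=k$ and $\g$ is the split $\fr{so}_6$.

\smallskip
It remains to treat $\g=\fr{su}(V)$. Write $V=\mathcal H_1\perp\dots\perp\mathcal H_n\perp V_0$, where $\mathcal H_i=V_{f_i}\oplus V_{-f_i}$ is a hyperbolic plane on which $A$ has weights $\pm f_i$. If $\Phi$ is reduced of rank two with one-dimensional long root spaces, we take $V$ to be a quadratic space. This is possible by the isomorphisms $\mathsf C_2=\mathsf B_2$, $\mathsf A_3=\mathsf D_3$ and triality. If $\Phi=\mathsf D_4$, triality lets us take $f_i=e_i$. Then $f_i=e_i$ can be arranged in all cases, except possibly when $\Phi$ is reduced of rank two.

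The natural module of $\g_{\bar k}$, together with its dual in the unitary case, is stable under all automorphisms, except in absolute type $\mathsf D_4$. With our choices that type occurs only for quadratic $V$. There $\sigma$ permutes the $A$-weights of $V$, which differ from those of the half-spin modules. So in every case $\sigma$ extends uniquely to an automorphism of the $k$-algebra $\End_DV$, commuting with the adjoint involution $*$.

Suppose that $\dim\g^{2f_i}>1$, and let $d$ be the degree of $D$. Over $\bar k$, the spaces $\g^{\pm2f_i}$ generate $\fr{sp}_{2d}$ or $\fr{sl}_{2d}$ with $d\ge2$, or $\fr{so}_{2d}$ with $d\ge4$. Hence they generate the associative algebra $\End_D\mathcal H_i$, and the $i$-th copy of $\fr{sl}_1(D)$ acts nontrivially on them.

\smallskip\noindent{\bf Case 3.} $f_i=e_i$. We claim that $\sigma$ fixes $\End_D\mathcal H_1$ pointwise. This algebra is generated by the two spaces $\Hom_D(V_{\mp e_1},V_{\pm e_1})$. If $r\ge2$, they are spanned by the operator products $\g^{\pm e_1-e_2}\g^{\pm e_1+e_2}$. If $r=1$ and $V_0\ne0$, they are spanned by $\g^{\pm e_1}\g^{\pm e_1}$. If $r=1$ and $V_0=0$, then $\dim\g^{2e_1}>1$ and the preceding paragraph applies. In each case the claim follows from 2).

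In particular $\sigma$ fixes the centre of $\End_DV$, so it is conjugation by some $g$. We may normalize $g$ to be the identity on $\mathcal H_1$. The central elements $g^*g$ and $g^2$ are then equal to $1$. So $V=V_+\perp W$, where $g=1$ on $V_+$ and $g=-1$ on $W$. By 2), $\mathcal H_i\subset V_+$ for all $i\le r$, whence $\q_{e_1}\simeq\Hom_D(W,V_{e_1})$. As $m=\dim_kD$, property 3) gives $\dim_DW=1$. This is (E).

\smallskip\noindent{\bf Case 4.} $\Phi=\mathsf B_2$, $V_0=0$, $2f_1=e_1+e_2$, $2f_2=e_1-e_2$, {\it and} $m>1$. By 2) and \eqref{obs}, both copies of $\fr{sl}_1(D)$ lie in $\h$. If $r=1$, then $\sigma$ exchanges $\g^{2f_1}$ and $\g^{2f_2}$, which are not isomorphic as modules over them. If $r=2$, then $\q_{e_1}$ is a nonzero submodule of the irreducible module $\g^{e_1}\simeq D$. So it has dimension $\dim_kD>m$, contrary to 3). This case does not occur.

\smallskip\noindent{\bf Case 5.} $\Phi=\mathsf C_2$, $V$ {\it is quadratic}, $V_0\ne0$, $f_1=e_1+e_2$, $f_2=e_1-e_2$. Here $r=1$, and $\sigma$ is conjugation by a similitude $g$. Write $\mathcal H_1\perp\mathcal H_2=k^2\otimes k^2$ with the product of two alternating forms, where $\g^{\pm2e_i}$ acts on the $i$-th factor.

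As $g$ commutes with $\g^{\pm2e_1}$, it preserves this space and acts on it as $1\otimes g_1$. The matrix $g_1$ exchanges the two weight lines, so $g_1^2=c$ and $\det g_1=-c$ for some $c\in k^\times$. It follows that the scalars $g^2$ and $g^*g$ are $c$ and $-c$, and so $g^*=-g$. If $c$ were a square, $V$ would be the sum of two totally isotropic eigenspaces, contrary to $V_0\ne0$. Thus $K=k[g]$ is a field, the quadratic form comes from a hermitian form over $K$, and $\h=\fr u(V)$. The Witt index of the hermitian form is $r=1$. This is (F).
\end{proof}

\section{Non-symmetric pairs with isotropic $H$}\label{sec:iso}

In this section $(\g,\h)$ is any effective pair satisfying (PP). The goal is the following.

\begin{prop}\label{prop:env}
The subalgebra $\h'=\h\is+\fr z_\g(\h\is)$ is symmetric and contains $\h$, and $(\h')\is=\h\is$.
\end{prop}

The main point is an identity for triple brackets.

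\begin{lemma}\label{lem:triple}
$[[\q_\lambda,\q_{-\lambda}],\q_\lambda]\subset\q_\lambda$ for all $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $\h_\lambda\ne0$. We treat the two alternatives of Proposition \ref{prop:Y} in turn.

\smallskip\noindent{\bf Alternative (b).} Put $N=\ad Y$. Let $\theta$ be the linear involution of $\g_\lambda$ which is $1$ on $\h_\lambda$ and $-1$ on $\q_\lambda$. It commutes with $\ad\h_0$ and anticommutes with $N$. For $u\in\h_\lambda$ and $u'\in\h_{-\lambda}$,
\[
2[Nu,Nu']=N^2[u,u']-[N^2u,u']-[u,N^2u']\in N^2\h_0+\h_0 .
\]
The action of this element commutes with $\theta$. As $\q_{\pm\lambda}=N\h_{\pm\lambda}$, the assertion follows.

\smallskip\noindent{\bf Alternative (a).} The spaces $\g_{\pm\lambda}$ and $\g_{\pm2\lambda}$ generate an ideal $\fr j$ of $\fr z_\g(\ker\lambda)$, which is simple of rank one. The projection $\fr r$ of $\fr z_\h(\ker\lambda)$ to $\fr j$ is reductive, with orthogonal complement $\fr j\cap\q$. We replace $(\g,\h)$ by $(\fr j,\fr r)$ and keep the form $B$. Thus $\g$ has rank one and is graded by an element $t\in\h$. We have $\q_{\pm2}=0$ and $\h_1\ne0$. By Proposition \ref{prop:wt} 3),
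\begin{equation}\label{trans}
[\h_0,x]=\q_{\pm1}\qquad\text{for every nonzero }x\in\q_{\pm1}.
\end{equation}
Fix $0\ne x\in\q_1$. Taking orthogonal complements in \eqref{trans} gives
\begin{equation}\label{inj}
\delta\in\q_{-1},\ [x,\delta]\in\q\quad\Longrightarrow\quad\delta=0 .
\end{equation}

{\it Step 1. There is $\xi\in\q_{-1}$ such that $z:=t+[x,\xi]$ and $[z,x]$ lie in $\q$.}

Put $\p^\pm=\p(\pm t)$. By the Bruhat decomposition, $U(k)$ acts simply transitively on $\Fl(G)(k)\setminus\{\p^+\}$, and the $H(k)$-orbit of $\p^+$ is $\{\p^+\}\cup U_H(k)\p^-$. So $\p_x=e^{\ad x}\p^-$ does not lie in this orbit.

A nontrivial split torus of $H$ is $H(k)$-conjugate to $S$, whose only fixed $k$-points are $\p^\pm$. A nontrivial unipotent element of $H(k)$ is conjugate to one in $U_H(k)$, whose only fixed $k$-point is $\p^+$. Hence the stabilizer of $\p_x$ in $H$ is anisotropic (compare \cite[Section 3]{KZ}).

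By Lemma \ref{lem:lift} there are $\xi\in\g_{-1}$ and $\xi'\in\g_{-2}$ with $e^{\ad x}(t+\xi+\xi')\in\q$. Its component of degree $-2$ gives $\xi'=0$. The components of degrees $-1,0,1$ are then $\xi$, $z$ and $-\frac12(x+[z,x])$.

{\it Step 2. We have $z=0$.}

Since $t\notin\q$, we have $\xi\ne0$. Apply Step 1 to $(\xi,-t)$ in place of $(x,t)$. As $-t+[\xi,x]=-z\in\q$, the analogue of \eqref{inj} shows that the element it produces is $x$. Therefore $[z,\xi]\in\q$.

By \eqref{trans} we can write $z=a+b$ with $a\in\h_0$ and $[b,x]=0$. Then $[b,\xi]\in\q_{-1}$, and
\[
[x,[b,\xi]]=[b,z]=-[a,z]\in\q .
\]
So $[b,\xi]=0$ by \eqref{inj}, and hence $[a,b]=[a,z]=0$.

The element $z$ is semisimple, since $\g_0$ has no nonzero nilpotent elements. The smallest algebraic subalgebra $\fr t$ containing $z$ is thus the Lie algebra of a torus. Since $a$ and $b$ commute, $\fr t$ lies in the sum of their algebraic hulls, so $\fr t\subset\h+\fr z_\g(x)$. Now $z$ is orthogonal to $\h$. It is also orthogonal to $\fr z_\g(x)$, because $t$, and hence $z$, lies in $[x,\g]$ by Fact \ref{fact} 4). As $B$ is nondegenerate on $\fr t$, we get $z=0$.

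{\it Step 3.} We now have $[x,\xi]=-t$. By \eqref{trans}, any $w\in\q_{-1}$ is $[a,\xi]$ for some $a\in\h_0$. Put $v=[a,x]\in\q_1$. Then $[x,w]=-[v,\xi]$, so
\[
[x,[x,w]]=-[[x,v],\xi]+[v,t]\in\q_1,
\]
because $[x,v]\in\g_2\subset\h$. This holds for every $x\in\q_1$. By polarization $[x,[x',w]]+[x',[x,w]]\in\q_1$ for $x,x'\in\q_1$. The difference of the two terms is $[[x,x'],w]\in\q_1$. Hence each term lies in $\q_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:env}]
The reductive subalgebra $\h'$ is the sum of $\h$ and the $\h\is$-invariants in $\q$. Put $\q'=(\h')^\perp$. Then $\q'_\lambda=\q_\lambda$ for $\lambda\in\Lambda$. Moreover $\q'_0=\sum_{\nu\in\Lambda}[\h_{-\nu},\q_\nu]$, since an element of $\q_0$ is orthogonal to this sum exactly when it commutes with $\h\is$.

We must show that $\omega(x,y,z)=B([x,y],z)$ vanishes on $\q'$. Three elements of $\Lambda$ never have sum zero, so only the weights $(\lambda,-\lambda,0)$ and $(0,0,0)$ matter.

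Let $x\in\q_\lambda$, $y\in\q_{-\lambda}$ and $w\in\q_\nu$ with $\nu\in\Lambda$. Then $[[x,y],w]\in\q$. For $\nu=\pm\lambda$ this is Lemma \ref{lem:triple}. For other $\nu$ it follows from the Jacobi identity, as $\g_{\nu\pm\lambda}\subset\h$. Hence $\omega(x,y,[u,w])=0$ for $u\in\h_{-\nu}$, which settles the weights $(\lambda,-\lambda,0)$. For $z,z'\in\q'_0$, invariance now gives
\[
\omega([u,w],z,z')=-\omega(w,[u,z],z')-\omega(w,z,[u,z'])=0 .
\]
Thus $[\q',\q']\subset\h'$, and $\h'$ is symmetric.

As $\h\is$ is an ideal of $\h'$, it remains to show that a split element $Z$ of the orthogonal ideal is zero. Such a $Z$ kills all $\h_\nu$, $\nu\ne0$, and preserves each $\q_\lambda$. Let $P$ be the parabolic subgroup of $L$ defined by $Z$. The group $L_H\cap P$ preserves the filtration of $\q_\lambda$ by the eigenvalues of $Z$. By Proposition \ref{prop:wt} 2), $Z$ acts on $\q_\lambda$ as a scalar, and this scalar is zero by \eqref{trace}. So $Z$ kills a generating set of $\g$, and $Z=0$.
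\end{proof}

\section{Pairs with anisotropic $H$}\label{sec:an}

In this section $\g$ is simple and isotropic, $H$ is anisotropic, and (PP) holds. By Lemma \ref{lem:open},
\begin{equation}\label{all}
\h+\p=\g\qquad\text{for every parabolic subalgebra }\p .
\end{equation}
So $\q$ meets every nilradical trivially, and contains no nonzero nilpotent element.

\subsection{Rank at least two}

\begin{lemma}\label{lem:flat}
Every minimal parabolic subgroup $P$ contains a unique maximal split torus $A_P$ with $\fr a_P\subset\q$.
\end{lemma}

\begin{proof}
Take any maximal split torus $A\subset P$, and let $\fr u$ be the nilradical of $\p$. For split $Y\in\fr a$, Lemma \ref{lem:lift} gives a unique element $\ell(Y)$ of $(Y+\fr u)\cap\q$. The map $\ell$ is $\mathbb Q$-linear, and uniqueness of $A_P$ follows.

Each $Z=\ell(Y)$ is semisimple. Indeed, in the Jordan decomposition $Z=Z_s+Z_n$ the element $Z_s$ is split. By Lemma \ref{lem:lift}, $\q$ contains some $Z'\in Z_s+\fr u(Z_s)$, and $Z'$ is conjugate to $Z_s$. The difference $Z-Z'\in Z_n+\fr u(Z_s)$ is a nilpotent element of $\q$, so $Z=Z'$.

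Fix a regular split $Y\in\fr a$. After conjugating $A$ by $\exp\fr u$ we may assume that $\ell(Y)=Y$. Suppose that $\ell(Y')=Y'+u$ with $u\ne0$. Let $u_\beta$ be a nonzero root component of $u$ of least height. Subtracting a rational multiple of $Y$ from $Y'$, we may assume that $\beta(Y')=0$. Put $Z=Y'+u$. The sum of the root spaces $\g^\gamma$ with $\gamma\ne\beta$ of height at least that of $\beta$ is stable under $\ad Z$. Modulo this sum,
\[
[Z,Y]\equiv-\beta(Y)u_\beta\not\equiv0,\qquad [Z,[Z,Y]]\equiv0 .
\]
This contradicts the semisimplicity of $Z$. Hence $\fr a\subset\q$.
\end{proof}

As in Mostow's proof of strong rigidity, we pass from the building to the group by a theorem of Tits.

\begin{fact}[{\cite[5.8--5.10]{T2}}]\label{fact:building}
Let $\g$ be simple of rank at least two, in characteristic zero. Every automorphism of the ordered set of parabolic subalgebras of $\g$ is induced by an automorphism of $\g$ as a Lie algebra over $\mathbb Q$.
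\end{fact}

\begin{prop}\label{prop:high}
If $\g$ has rank at least two, then $\h$ lies in an anisotropic symmetric subalgebra.
\end{prop}

\begin{proof}
Given a parabolic subgroup $Q$, choose a minimal one $P\subset Q$ and a split $Y\in\fr a_P$ such that $Q$ has Lie algebra $\p(Y)$. Let $\theta(Q)$ be the opposite parabolic subgroup, with Lie algebra $\p(-Y)$. For fixed $P$ it does not depend on $Y$. If $P'\subset Q$ is another choice, then $A_{P'}$ is $Q(k)$-conjugate to $A_P$, so $\fr a_{P'}$ meets $Y+\fr u(Y)$. The only point of $\q$ in this set is $Y$, so $Y\in\fr a_{P'}$. Thus $\theta$ is well defined. It preserves inclusions, satisfies $\theta^2=1$, and commutes with $H(k)$. By Fact \ref{fact:building} it is induced by a $\mathbb Q$-linear automorphism of $\g$, which we also call $\theta$.

We show that $\theta$ is $k$-linear. Fix $P$, with $\p=\p(Y)$ and $Y\in\fr a_P$, and put $\p^-=\p(-Y)$. The uniqueness in Lemma \ref{lem:lift} persists over $\bar k$. So $H\cap P$ fixes $Y$, and on $\Fl(G)(k)$ the map $\theta$ agrees with the $k$-morphism $\Ad(h)\p\mapsto\Ad(h)\p^-$ of the open $H$-orbit. For $X\in\fr u(Y)$ and $c\in k$ we have $\theta(cX)\in\fr u(-Y)$ and
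\[
e^{\ad\theta(cX)}\p=\theta\bigl(e^{c\ad X}\p^-\bigr).
\]
Hence $c\mapsto\theta(cX)$ is a rational function of $c$. It agrees with $c\,\theta(X)$ on $\mathbb Q$, hence on $k$. The same holds for $X\in\fr u(-Y)$, and these two spaces generate $\g$.

A $k$-automorphism of $\g$ that fixes the dense set $\Fl(G)(k)$ pointwise is trivial. So $\theta^2=1$ and $\theta$ commutes with $H$, that is, $\h\subset\g^\theta$. A nonzero split element of $\g^\theta$ would define a proper $\theta$-stable parabolic subalgebra, whereas $\theta$ sends each parabolic subalgebra to an opposite one. So $\g^\theta$ is anisotropic.
\end{proof}

\subsection{Rank one over local fields}

\begin{prop}\label{prop:local}
Let $k$ be a local field and $\g$ of rank one. Then $\h$ lies in an anisotropic symmetric subalgebra, or $k$ is $p$-adic and $\h\subset\h'$ for a pair $(\g,\h')$ of type {\rm(X)}.
\end{prop}

\begin{proof}
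Over $\mathbb C$ there is no such $H$, and over $\mathbb R$ we take a maximal compact subalgebra. Let $k$ be $p$-adic. Then every anisotropic simple algebra is some $\fr{sl}_1(D)$. The central simple Lie algebras of rank one are classical, and are listed below \cite{T1}. Here $N$ is the dimension of the natural module over $\bar k$. In the last four columns $\Fl(G)$ becomes over $\bar k$ the variety of isotropic planes.
\[
\begin{array}{c|ccccccc}
\text{type}&\fr{sl}_2(D),\ \deg D=d&\fr{su}_3&\fr{su}_4&\fr{sp}_4&\fr{sp}_6&\fr{so}_8&\fr{so}_{10}\\\hline
N&2d&3&4&4&6&8&10\\
\dim\Fl(G)&d^2&3&5&3&7&9&13
\end{array}
\]
We shall repeatedly use the inequality $\dim H\ge\dim\Fl(G)$.

\smallskip{\it Step 1. We may assume that $H$ is maximal.} Let $H'\supset H$ be a maximal proper connected subgroup. By \eqref{all} it lies in no proper parabolic subgroup, so it is reductive. Suppose that $\h'$ contains a split element $Y\ne0$. Since $\h'$ is $\ad Y$-stable, \eqref{all} for $\p(\mp Y)$ gives $\fr u(\pm Y)\subset\h'$. Then $\h'=\g$, which is false. So $H'$ is anisotropic, and we replace $H$ by $H'$.

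\smallskip{\it Step 2. We may assume that $\g$ is central simple.} Let $k'$ be the centroid of $\g$. By maximality $k'\h$ is $\h$ or $\g$. In the first case we replace $k$ by $k'$.

In the second case every nonzero ideal of $\h$ spans $\g$ over $k'$. So $\h$ is simple, its centroid $k''$ embeds in $k'$, and $\g=\h\otimes_{k''}k'$. Thus $\h=\fr{sl}_1(D')$ and $D'\otimes_{k''}k'=M_2(D)$, where $\deg D'=2d$. As the index drops by a factor of two, $e=[k':k'']$ is even. The inequality $4d^2-1\ge ed^2$ gives $e=2$, and $\h$ is symmetric.

\smallskip
Realize $\g$ in its natural simple algebra $\mathcal A$ of degree $N$. Let $Z$ be the centre of $\mathcal A$ and $*$ its involution; for $\fr{sl}_2(D)$, ignore all conditions involving $*$. The commutant $\mathcal C$ of $\h$ in $\mathcal A$ is semisimple and $*$-stable.

\smallskip{\it Step 3. The case $\mathcal C\ne Z$.} Choose a semisimple $c\in\mathcal C\setminus Z$ with $c^*=\pm c$, taking the sign $+$ in the unitary case. Suppose that $Z[c]$ is not a field, or is quadratic over $Z$. Then it contains an element $j\notin Z$ with $j^2\in k^\times$ and $j^*=\pm j$. Conjugation by $j$ is an involution of $\g$ fixing $\h$, so $\h$ is symmetric by maximality.

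Otherwise $Z[c]$ is a field of degree $e\ge3$ over $Z$. Then $\h=\fr z_\g(c)$, and $c$ has $e$ eigenspaces of dimension $N/e$ over $\bar k$. For $\fr{sl}_2(D)$, anisotropy forces the commutant of $c$ to be a division algebra. It is Brauer equivalent to $D\otimes Z[c]$, so its degree $2d/e$ divides $d$. Thus $e\ge4$, and $\dim H=4d^2/e-1$ is too small.

In the other six columns, $\dim H$ is at most $2,3,2,9,8,5$ respectively. This leaves only $\fr{sp}_2+\fr{sp}_2+\fr{sp}_2\subset\fr{sp}_6$. Restrict the three invariant alternating forms to an isotropic plane. The ratio of two of these restrictions is a nonconstant $H$-invariant function on $\Fl(G)$, so there is no open orbit.

\smallskip{\it Step 4. The case $\mathcal C=Z$.} Now $\h_{\bar k}$ is semisimple, has only factors of type $\mathsf A$, and is irreducible on $\bar k^N$.

If $\g$ is of type $\mathsf A$, then $\dim\h\ge N^2/4$. For $\h_{\bar k}=\fr{sl}_n$ this gives $n<N<2n$, leaving $\fr{so}_3\subset\fr{sl}_3$ and $\fr{so}_6\subset\fr{sl}_6$. For $\h_{\bar k}\subset\fr{sl}_a+\fr{sl}_b$ with $N=ab$ and $2\le a\le b$, it gives $a=2$ and $\h_{\bar k}=\fr{sl}_2+\fr{sl}_b$. If $b=2$, this is $\fr{so}_4$. The three orthogonal algebras are symmetric, as $[\q,\q]\subset\h$ can be checked over $\bar k$.

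If $b=3$, then $\mathcal A$ has index $3$, yet it is the tensor product of a quaternion division algebra and an algebra of degree $3$. This is impossible. If $b\ge4$, a $b$-dimensional subspace of $\bar k^2\otimes\bar k^b$ defines a pencil of $b\times b$ matrices. The cross-ratios of the roots of its determinant yield a nonconstant invariant, so there is no open orbit.

In the remaining columns, the irreducible subalgebras with factors of type $\mathsf A$ are $\fr{sl}_2$ in $\fr{sp}_4$; $\fr{sl}_2$ and $\fr{sl}_2+\fr{sl}_2$ in $\fr{sp}_6$; $\fr{sl}_3$ and $\fr{sl}_2+\fr{sl}_2$ in $\fr{so}_8$; and none in $\fr{so}_{10}$. Only the first has large enough dimension, and it is (X).
\end{proof}

\section{Classification of reductive pairs}\label{sec:end}

\begin{lemma}\label{lem:large}
Let $(\g,\h')$ satisfy {\rm(PP)} and let $(\h')\is\subset\h\subset\h'$. For any choice of $\fr m_*$, the pair $(\g,\h)$ satisfies {\rm(PP)} if and only if $\h+\fr m_*=\h'$.
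\end{lemma}

\begin{proof}
Let $I\subset H'$ be the connected normal subgroup with Lie algebra $(\h')\is$. Then $P_{H'}$ maps onto $H'/I$, and $P_H=H\cap P_{H'}$ is the inverse image of $H/I$. So $P_H$ has an open orbit in the open set $P_{H'}/M_*$ of $\Fl(G)$ if and only if the anisotropic group $H/I$ has one in the affine variety $H'/IM_*$. By Lemma \ref{lem:open}, this happens exactly when the orbit of the base point is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Sufficiency follows from Proposition \ref{prop:ex} and Lemma \ref{lem:large}.

Assume (PP). Write $\g=\g^{(1)}\oplus\g^{(2)}\oplus\g^{(3)}$, where $\g^{(1)}$ is the largest ideal contained in $\h$, and $\g^{(2)}$ is the sum of the other simple ideals in which $\h$ has isotropic image. The projection of $\h$ to any ideal satisfies (PP), and $\h\is\subset\g^{(1)}\oplus\g^{(2)}$.

Let $\bar\h$ be the projection of $\h$ to $\g^{(2)}$. Then $\bar\h\is\subset\h$, and the pair $(\g^{(2)},\bar\h)$ is effective. Proposition \ref{prop:env} gives a symmetric subalgebra $\h^{(2)}\supset\bar\h$ with the same isotropic part. A minimal parabolic subalgebra of $\bar\h$ lies in one of $\h^{(2)}$. So $(\g^{(2)},\h^{(2)})$ satisfies (PP) and is described by Theorem \ref{thm:sym}.

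In each simple ideal of $\g^{(3)}$, the image of $\h$ is anisotropic. If the ideal is anisotropic, we enlarge the image to the whole ideal. Otherwise we enlarge it by Proposition \ref{prop:high} or Proposition \ref{prop:local}; under \eqref{star} the latter is not needed. Let $\h'$ be the sum of $\g^{(1)}$, $\h^{(2)}$ and these subalgebras. Then $(\h')\is\subset\h\subset\h'$, and $\h$ is large by Lemma \ref{lem:large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:all}, it suffices to compute $\fr n=(\h')\is+\fr m_*$ in cases (D), (E), (F). We use the stabilizers found in Section \ref{sec:ex}.

In (D) we get $\fr n=(\h')\is+[\h',\h']$.

In (E) we have $\dim_DV\ge3$, so $(\h')\is=\fr{su}(V)$. For involutions of the first kind this gives $\fr n=\h'$. For those of the second kind, $\fr n$ contains $[\h',\h']$, which is the kernel of
\[
(X,X')\mapsto\operatorname{Trd}X-(\dim_DV)\operatorname{Trd}X',\qquad X\in\fr u(V),\ X'\in\fr u(W).
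\]
This map vanishes on $\fr m_*$ exactly when $V_{00}=0$, that is, when $\dim_DV$ is the sum of the two Witt indices. Otherwise $\fr n=\h'$.

In (F), $\fr n=\fr{su}(V)+\fr u(v^\perp)$. This is $\h'$ if $\dim_KV\ge4$, and $[\h',\h']$ if $\dim_KV=3$.
\end{proof}

\end{document}
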